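\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Counting Vortex Equilibria and their Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equilibria of $N$ point vortices in a nonconstant polynomial background flow are counted. For all nonzero real circulations, with no genericity assumption, the associated polynomial equations are shown to have finitely many solutions, and their number with multiplicity is found exactly. In particular, the bilinear equation for $m$ positive and $n\le m$ negative vortices of the same strength in a quadrupole flow has $\binom{m+n-2}{n}$ monic polynomial solutions. The equation for two arbitrary strengths is solvable in all degrees, with one exception, and there are never more than $N!/2$ collinear relative equilibria. For vortices of the same strength, the solutions without repeated roots are Wronskians of Hermite polynomials. An arithmetic argument shows that the number of these with $m+n=N$ is $\exp\{(\pi/\sqrt3+o(1))\sqrt N\}$.
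\end{abstract}

\section{Introduction}

A point vortex is carried along by the flow which surrounds it, so a collection of vortices stays at rest only if the velocities they induce exactly cancel the background flow. For vortices with circulations $\Gamma_1,\dots,\Gamma_N$ at distinct points $z_1,\dots,z_N$ of the complex plane, this balance reads
\begin{equation}\label{eq:equil}
\sum_{k\ne j}\frac{\Gamma_k}{z_j-z_k}=v(z_j),\qquad j=1,2,\dots,N.
\end{equation}
Here the background flow is described by a polynomial $v$ of degree $d\ge1$, and $v(z)=z$ is the \emph{quadrupole flow}. A fruitful way to study such equations is to regard the positions as the roots of polynomials; see the reviews \cite{Aref,LY}. Suppose that $v(z)=z$, that $m$ vortices of circulation $1$ lie at the roots of a monic polynomial $P$, and that $n$ vortices of circulation $-1$ lie at the roots of a monic polynomial $Q$. Then \eqref{eq:equil} becomes \cite{KC,Clarkson}
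\begin{equation}\label{eq:bil}
P''Q-2P'Q'+PQ''-2z(P'Q-PQ')+2(m-n)PQ=0.
\end{equation}

The earlier results closest to this paper are the following.
\begin{enumerate}
\item For identical vortices, \eqref{eq:equil} has $\binom{N+d-1}{N}$ unordered solutions, counted with multiplicity; see Masoero and Shapiro \cite{MS}. When $d=1$ this is the classical description, due to Stieltjes, of the roots of the Hermite polynomials.
\item If no nonempty set of the vortices has total circulation zero, and $\sum_{j<k}\Gamma_j\Gamma_k\ne0$, then \eqref{eq:equil} has at most $d(d+1)\cdots(d+N-1)$ solutions. This was proved by Cheung and Ng \cite{CN}. The hypothesis fails for \eqref{eq:bil} as soon as both signs occur.
\item The case $v(z)=z$ contains the collinear relative equilibria of vortices with no background flow. There are at most $N!/2$ of these for almost all circulations \cite{ON87}, and for all circulations when $N=4$ \cite{HM}. Generic finiteness of all rotating relative equilibria was recently proved by Xue \cite{Xue}.
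\item Equation \eqref{eq:bil} has solutions which are Wronskians of Hermite polynomials \cite{Lout,Clarkson,DK}. They describe vortices of the same strength only if their roots are simple. Veselov conjectured that all nonzero roots of such Wronskians are simple \cite{FHV}. This is known for Wronskians of two polynomials \cite{GG15} and for some other special families; see \cite{Grosu,WZ}.
\end{enumerate}

Clarkson \cite[\S3.3]{Clarkson} gave several families of Wronskian solutions of \eqref{eq:bil}, together with sporadic solutions which have multiple roots, and asked whether others exist. He also asked \cite[\S4]{Clarkson} whether the corresponding equation for vortices of two unequal strengths has polynomial solutions.

Both questions are answered here by counting all the solutions. The main result, Theorem~\ref{thm:main}, states that for arbitrary nonzero real circulations the polynomial form of \eqref{eq:equil} has finitely many solutions, and that their number with multiplicity is
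\begin{equation}\label{eq:count}
\mathcal N=\sum_{\sigma\in S_N}d^{\,c(\sigma)-c_0(\sigma)}(-1)^{c_0(\sigma)}.
\end{equation}
The sum is over all permutations of the vortices, $c(\sigma)$ is the number of cycles of $\sigma$, and $c_0(\sigma)$ is the number of cycles whose total circulation is zero. For \eqref{eq:bil} with $m\ge n$, this gives $\binom{m+n-2}{n}$ solutions. The polynomial form allows certain groups of vortices to coalesce, so we also count the solutions of \eqref{eq:bil} in which this does not happen. Theorem~\ref{thm:growth} shows that the logarithm of their number is asymptotic to $\pi\sqrt{N/3}$. This is the growth that Veselov's conjecture predicts, but the proof does not assume the conjecture.

In \S\ref{sec:poly} we recall the Wronskians of Hermite polynomials and construct a large family of them with simple roots. In \S\ref{ssec:general} we prove \eqref{eq:count} and determine when $\mathcal N$ vanishes; this part is independent of \S\ref{sec:poly}. Vortices of two strengths are treated in \S\ref{ssec:two}, and distinct vortices of the same strength in \S\ref{ssec:same}. Some remaining problems are described in \S\ref{sec:disc}.

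\section{Special polynomials associated with partitions}\label{sec:poly}

\subsection{Wronskians of Hermite polynomials}\label{ssec:wr}

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition of size $|\lambda|$, extended by zeros. We write $\mathsf p(n)$ for the number of partitions of $n$, so that $\ln\mathsf p(n)\sim\pi\sqrt{2n/3}$ by the theorem of Hardy and Ramanujan.

\begin{definition}
Define $h_k(z)$ by $\sum_k h_k(z)t^k=\exp(zt-\frac14t^2)$, with $h_k=0$ for $k<0$, and let $\kappa_\lambda$ be the product of the hook lengths of $\lambda$. The \emph{Wronskian Hermite polynomial} of $\lambda$ is
\begin{equation}\label{eq:W}
W_\lambda(z)=\kappa_\lambda\det\big(h_{\lambda_i-i+j}(z)\big)_{i,j=1}^{\ell},
\end{equation}
where $\ell$ is any integer not less than the number of nonzero parts.
\end{definition}

The polynomial $W_\lambda$ is monic of degree $|\lambda|$, has rational coefficients, and does not depend on $\ell$. It is a constant multiple of the Wronskian of the Hermite polynomials $H_{\lambda_i-i+\ell}$, $1\le i\le\ell$.

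We encode $\lambda$ by its \emph{Maya set} $M(\lambda)=\{\lambda_i-i:i\ge1\}$ and by the Laurent polynomial
\[
f_\lambda(x)=\sum_{i\ge1}\big(x^{\lambda_i-i}-x^{-i}\big)=(1-x^{-1})\,g_\lambda(x),
\qquad g_\lambda(x)=\sum_{i\ge1}\sum_{j=1}^{\lambda_i}x^{j-i}.
\]
Given partitions $\mu^0,\dots,\mu^{e-1}$, the set $\bigcup_j\big(j+eM(\mu^j)\big)$ is the Maya set of a partition $\lambda=\langle\mu^0,\dots,\mu^{e-1}\rangle$, and
\begin{equation}\label{eq:quot}
f_\lambda(x)=\sum_{j=0}^{e-1}x^jf_{\mu^j}(x^e),\qquad |\lambda|=e\sum_{j=0}^{e-1}|\mu^j|.
\end{equation}
If the diagram of each $\mu^j$ fits in a square of side $w$, then that of $\lambda$ fits in a square of side $ew$. The following three facts are known.

\begin{enumerate}
\item[(a)] A partition has the form $\langle\mu^0,\dots,\mu^{e-1}\rangle$ if and only if $x^e-1$ divides $f_\lambda$, and the $\mu^j$ are then unique. Such a partition is said to have \emph{empty $e$-core}. Exactly $|\lambda|/e$ of its hook lengths are divisible by $e$ \cite[\S2.7]{JK}.

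\item[(b)] $W_\lambda(-z)=(-1)^{|\lambda|}W_\lambda(z)$. Further, $W_\lambda(0)\ne0$ if and only if $\lambda$ has empty $2$-core, and then $W_\lambda(0)$ is $\pm2^{-|\lambda|/2}$ times the product of the odd hook lengths \cite{BDS}.

\item[(c)] For an integer $k\notin M(\lambda)$, let $\lambda[k]$ be the partition with Maya set $(M(\lambda)\cup\{k\})-1$. It has size $|\lambda|+k$, and its Wronskian is obtained from that of $\lambda$ by adjoining $H_{k+\ell}$. By Crum's theorem \cite{Crum}, $P=W_{\lambda[k]}$ and $Q=W_\lambda$ satisfy \eqref{eq:bil} \cite{Lout,Clarkson}.
\end{enumerate}

If a solution $P,Q$ of \eqref{eq:bil} vanishes to orders $i,j$ at some point, then the term of lowest order there gives $(i-j)^2=i+j$. Thus
\begin{equation}\label{eq:tri}
i=\tfrac12\gamma(\gamma+1),\qquad j=\tfrac12\gamma(\gamma-1),\qquad \gamma\in\mathbb Z.
\end{equation}
In particular, by (c), no $W_\lambda$ has a root of multiplicity exactly two.

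\subsection{Wronskians with simple roots}

Newton polygons were applied to the irreducibility of certain $W_\lambda$ by Grosu and Grosu \cite{Grosu}, following Schur's treatment of the Hermite polynomials. We shall use three primes at once, by means of the next lemma.

\begin{lemma}\label{lem:newton}
Let $p$ be an odd prime. If $\lambda$ has empty $2p$-core and all its hook lengths are less than $p^2$, then the degree of every factor of $W_\lambda$ over $\mathbb Q$ is divisible by $2p$.
\end{lemma}

\begin{proof}
Put $n=|\lambda|$, and let $\nu$ be the $p$-adic valuation. Extend it to $\mathbb Q[z]$ by $\nu(\sum a_iz^i)=\min_i\{\nu(a_i)+i/(2p)\}$. We have
\[
h_k(z)=\sum_{i+2j=k}\frac{(-\frac14)^jz^i}{i!\,j!},
\]
and $\nu(i!)\le i/p$ for $i<p^2$. Hence $\nu(h_k)\ge-k/(2p)$ for $k<p^2$. With $\ell$ minimal, no index in \eqref{eq:W} exceeds the largest hook length, so the determinant has valuation at least $-n/(2p)$.

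By (a) the $p$-core and the $2$-core of $\lambda$ are empty, and $\nu(\kappa_\lambda)=n/p$. Therefore $\nu(W_\lambda)\ge n/(2p)$. Since $W_\lambda$ is monic of degree $n$, each of its roots in $\overline{\mathbb Q}_p$ has valuation at least $1/(2p)$. By (a) and (b), the product of the roots has valuation $n/p-n/(2p)=n/(2p)$, so each has valuation exactly $1/(2p)$. The constant term of a monic rational factor of degree $D$ thus has valuation $D/(2p)$, which must be an integer.
\end{proof}

\begin{theorem}\label{thm:simple}
Let $\varepsilon>0$. For every sufficiently large $X$ there is an integer $n$, with $(1-\varepsilon)X\le n\le X$, which has at least
\[
\exp\big\{\big(\pi\sqrt{2/3}-\varepsilon\big)\sqrt n\big\}
\]
partitions $\lambda$ with the following properties: $\lambda_1\le n^{2/3}$, every irreducible factor of $W_\lambda$ over $\mathbb Q$ has degree at least $\frac12n$, and all the roots of $W_\lambda$ are simple.
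\end{theorem}

\begin{proof}
Fix a large multiple $b$ of $10$, and let $\mathcal P$ be the set of partitions of $b$ which fit in a square of side $b/10$. At most $2b\,\mathsf p(9b/10)$ partitions of $b$ do not fit, so $\ln|\mathcal P|\sim\pi\sqrt{2b/3}$ as $b\to\infty$. In what follows $X\to\infty$, and implied constants may depend on $b$.

By the prime number theorem there are distinct odd primes $p,q,r$ with
\[
q\sim r,\qquad qr\sim(b-1)p,\qquad n:=4pqr\le X,\qquad n\sim X.
\]
Put $J=\lfloor(2qr-p)/(2b-1)\rfloor$ and $K=p-J$. Then
\begin{equation}\label{eq:JK}
J\sim\frac{2b-3}{2b-1}\,p,\qquad K\sim\frac{2p}{2b-1}\asymp q^2,\qquad qr-bJ=\tfrac12K+O(1).
\end{equation}
We first construct many partitions $\mu=\langle\mu^0,\dots,\mu^{p-1}\rangle$ of $pqr$ whose $p$-, $q$- and $r$-cores are all empty. For $K\le j<p$ we take $\mu^j\in\mathcal P$. For $0\le j<K$ we take $\mu^j$ of size $\xi_j\in\{0,1\}$, to be chosen afterwards. By \eqref{eq:quot},
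\[
f_\mu=(1-x^{-p})(\xi+g),\qquad \xi(x)=\sum_{j=0}^{K-1}\xi_jx^j,\qquad g(x)=\sum_{j=K}^{p-1}x^jg_{\mu^j}(x^p).
\]
Let $g_{a,q}$ be the sum of the coefficients of $g$ whose exponents are congruent to $a$ modulo $q$, with similar notation for $\xi$ and for the modulus $r$. It suffices to arrange that
\begin{equation}\label{eq:marg}
\xi_{a,q}+g_{a,q}=r,\qquad \xi_{a,r}+g_{a,r}=q\qquad\text{for all }a,
\end{equation}
since then $|\mu|=pqr$, and both $x^q-1$ and $x^r-1$ divide $f_\mu$.

Choose $\mu^K,\dots,\mu^{p-1}$ independently and uniformly from $\mathcal P$. The index $j$ can contribute to $g_{a,q}$ only if $j\equiv a-pc\pmod q$ for some $|c|<b$. So $g_{a,q}$ is a sum of $O(q)$ independent variables with values in $[0,b]$, and its mean is $bJ/q+O(1)$. By Hoeffding's inequality, at least half of the choices satisfy
\begin{equation}\label{eq:hoeff}
g_{a,q}=bJ/q+O(q^{2/3}),\qquad g_{a,r}=bJ/r+O(q^{2/3})\qquad\text{for all }a.
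\end{equation}
We show that \eqref{eq:marg} can be solved for each such choice.

The system \eqref{eq:marg} has integer data, and its matrix is the incidence matrix of the bipartite graph whose $j$th edge joins $j\bmod q$ to $j\bmod r$. Such a matrix is totally unimodular, so it is enough to find a real solution with $0\le\xi_j\le1$. Begin with $\xi_j=(qr-bJ)/K=\frac12+o(1)$ for every $j$. By \eqref{eq:hoeff}, the errors in the $q$ equations of the first kind are $O(q^{2/3})$, and their sum is zero. Regard the required corrections as the coefficients of an element $\delta$ of $\mathbb R[x]/(x^q-1)$. Since $\delta(1)=0$ and $r$ is prime to $q$,
\[
\delta=\frac1q\sum_{k=0}^{q-1}(1-x^{kr})\,\delta .
\]

Put $U=\lfloor K/(2r)\rfloor$, $V=\lfloor K/(2q)\rfloor$ and $t=\lceil q/U\rceil$, so that $U\asymp V\asymp q$ and $t=O(1)$. Write $k=u_0+\dots+u_{t-1}$, where $u_i=\lfloor(k+i)/t\rfloor\le U$. Then
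\[
1-x^{kr}=\sum_{i=0}^{t-1}(1-x^{u_ir})\,x^{(u_0+\dots+u_{i-1})r}.
\]
Each value of $u_i$ arises from at most $t^2$ pairs $(k,i)$. Hence $\delta=\sum_{u=1}^U(1-x^{ur})\delta_u$ modulo $x^q-1$, where the $\delta_u$ are polynomials of degree less than $q$ with coefficients $O(q^{-1/3})$. The polynomial
\[
\frac{1+x^q+\dots+x^{(V-1)q}}{V}\sum_{u=1}^U(1-x^{ur})\,\delta_u(x)
\]
has degree less than $K$ and coefficients $O(q^{-1/3})$. It is congruent to $\delta$ modulo $x^q-1$ and to $0$ modulo $x^r-1$. Adding it to $\xi$ therefore corrects the equations of the first kind without affecting the others. The same construction, with $q$ and $r$ exchanged, corrects the equations of the second kind. We still have $\xi_j=\frac12+o(1)$, as required.

This gives at least $\frac12|\mathcal P|^J$ partitions $\mu$. For any two of them, $\mu$ and $\tilde\mu$, put $\lambda=\langle\mu,\tilde\mu\rangle$. By \eqref{eq:quot}, $|\lambda|=n$ and the $2p$-, $2q$- and $2r$-cores of $\lambda$ are empty. Also $\lambda$ fits in a square of side $bp/5=O(\sqrt n)$, so its hook lengths are less than $2bp/5$, which is less than $\min(p,q,r)^2$ for large $X$.

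By Lemma~\ref{lem:newton}, every factor of $W_\lambda$ has degree divisible by $2pqr=\frac12n$. A multiple root would therefore have multiplicity exactly two, which \eqref{eq:tri} excludes. Finally, there are at least $\frac14|\mathcal P|^{2J}$ of these $\lambda$, and by \eqref{eq:JK}
\[
\lim_{X\to\infty}\frac{2J\ln|\mathcal P|}{\sqrt n}=\frac{2b-3}{2b-1}\,\frac{\ln|\mathcal P|}{\sqrt{b-1}}.
\]
This exceeds $\pi\sqrt{2/3}-\varepsilon$ when $b$ is large.
\end{proof}

\section{Point vortex equilibria}

\subsection{Vortices of arbitrary strengths}\label{ssec:general}

Let $v(z)=az^d+\cdots$, with $a\ne0$ and $d\ge1$. For a nonempty set $C\subseteq\{1,\dots,N\}$ put
\[
\Gamma_C=\sum_{j\in C}\Gamma_j,\qquad T_C=\sum_{j\in C}\Gamma_j^2,\qquad
d_C=\begin{cases}d,&\Gamma_C\ne0,\\-1,&\Gamma_C=0.\end{cases}
\]
We allow complex circulations and assume only that
\begin{equation}\label{eq:hyp}
(\Gamma_C,T_C)\ne(0,0)\qquad\text{for every nonempty }C.
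\end{equation}
This holds for all nonzero real circulations.

Consider the rational function
\begin{equation}\label{eq:R}
R(z)=\sum_j\frac{\Gamma_jv(z_j)}{z-z_j}-\sum_{j<k}\frac{\Gamma_j\Gamma_k}{(z-z_j)(z-z_k)}=\sum_{s\ge0}\frac{F_s}{z^{s+1}},
\end{equation}
whose coefficients at infinity are the polynomials
\begin{equation}\label{eq:F}
F_s(z_1,\dots,z_N)=\sum_j\Gamma_jv(z_j)z_j^s-\sum_{j<k}\Gamma_j\Gamma_k\frac{z_j^s-z_k^s}{z_j-z_k}.
\end{equation}
The product $R(z)\prod_j(z-z_j)$ is a polynomial in $z$ of degree less than $N$, and its coefficients are related to $F_0,\dots,F_{N-1}$ by a unitriangular matrix. Thus $R\equiv0$ if and only if
\begin{equation}\label{eq:sys}
F_0=F_1=\dots=F_{N-1}=0.
\end{equation}
This is the polynomial form of the equilibrium equations used by O'Neil \cite{ON06} and by Cheung and Ng \cite{CN}.

When the $z_j$ are distinct, the residues of $R$ show that \eqref{eq:sys} is equivalent to \eqref{eq:equil}. Suppose instead that a solution has the vortices of a set $C$, and no others, at one point. The double pole of $R$ there vanishes only if $\Gamma_C^2=T_C$, and $R$ is then unchanged when $C$ is replaced by one vortex of circulation $\Gamma_C\ne0$. So every solution of \eqref{eq:sys} is an equilibrium once coincident vortices have been merged.

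\begin{theorem}\label{thm:main}
Under the assumption \eqref{eq:hyp}, the system \eqref{eq:sys} has finitely many solutions in $\mathbb C^N$. Their number, counted with multiplicity, is
\begin{equation}\label{eq:main}
\mathcal N=\sum_{\mathcal C}\prod_{C\in\mathcal C}(|C|-1)!\,d_C,
\end{equation}
where $\mathcal C$ runs over the set partitions of $\{1,\dots,N\}$.
\end{theorem}

Since a set $C$ carries $(|C|-1)!$ cyclic orders, \eqref{eq:main} is the same as \eqref{eq:count}. When some $\Gamma_C$ vanishes, the system has solutions at infinity in projective space, and the B\'ezout number is no longer the answer. We therefore compute a Brouwer degree, using a deformation which is not holomorphic. For $\varepsilon\ge0$, let $R^\varepsilon$ and $F^\varepsilon=(F^\varepsilon_0,\dots,F^\varepsilon_{N-1})$ be obtained from \eqref{eq:R} and \eqref{eq:F} by the replacement
\[
\Gamma_jv(z_j)\ \longrightarrow\ \Gamma_jv(z_j)-\varepsilon\,\Gamma_j^2\,\bar z_j|z_j|^{d-1}.
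\]
As before, $F^\varepsilon=0$ if and only if $R^\varepsilon\equiv0$.

\begin{lemma}\label{lem:bounded}
There is $\varepsilon_0>0$ such that the zeros of $F^\varepsilon$, for $0\le\varepsilon\le\varepsilon_0$, all lie in one bounded subset of $\mathbb C^N$.
\end{lemma}

\begin{proof}
Otherwise there is an unbounded sequence of zeros along which $\varepsilon\to0$, the value $\varepsilon=0$ being allowed. After relabelling and passing to a subsequence, we may assume that $z_1\to\infty$, that $z_j-z_1$ is bounded for $j$ in a fixed set $C$, and that $z_j-z_1\to\infty$ for $j\notin C$. Let $D$ be an open disc with centre $z_1$ and fixed radius which contains the $z_j$ with $j\in C$. Put
\[
\tilde v(z)=v(z)-\sum_{k\notin C}\frac{\Gamma_k}{z-z_k}.
\]
The sum and its derivative tend to zero uniformly on $D$. Hence, uniformly on $D$,
\[
\tilde v=az_1^d\,(1+o(1)),\qquad \Big(\frac1{\tilde v}\Big)'=-\frac{d}{az_1^{d+1}}\,(1+o(1)).
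\]

Since $R^\varepsilon\equiv0$, the residues of $R^\varepsilon/\tilde v$ in $D$ have sum zero. Computing them term by term gives
\[
\Gamma_C-\varepsilon\sum_{j\in C}\frac{\Gamma_j^2\,\bar z_j|z_j|^{d-1}}{\tilde v(z_j)}
=\sum_{\substack{j<k\\ j,k\in C}}\Gamma_j\Gamma_k\int_0^1\Big(\frac1{\tilde v}\Big)'\big(z_j+\tau(z_k-z_j)\big)\,\mathrm d\tau,
\]
whether or not the points are distinct. Multiplying by $az_1^{d+1}$, we obtain
\begin{equation}\label{eq:cluster}
az_1^{d+1}\Gamma_C=\varepsilon|z_1|^{d+1}\big(T_C+o(1)\big)+\tfrac12d\,\big(T_C-\Gamma_C^2\big)+o(1).
\end{equation}
Dividing by $z_1^{d+1}$ and taking the limit shows that $\Gamma_C=0$. Then $T_C\ne0$, and \eqref{eq:cluster} becomes
\[
0=\varepsilon|z_1|^{d+1}(1+o(1))+\tfrac12d+o(1).
\]
The real part of the right-hand side is eventually positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
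By Lemma~\ref{lem:bounded}, the solutions of \eqref{eq:sys} form a bounded algebraic subset of $\mathbb C^N$, so they are finite in number. The multiplicity of an isolated zero of a holomorphic map equals its local degree \cite[\S5.2]{GH}. Hence $\mathcal N$ is the Brouwer degree of $F^0$ on a large ball. By the lemma, it is also the degree of $F^\varepsilon$ for $0<\varepsilon\le\varepsilon_0$. Fix such an $\varepsilon$, so small that $\varepsilon|T_C|<|a\Gamma_C|$ whenever $\Gamma_C\ne0$.

\emph{Step 1: removing the interaction.} For $c=(c_1,\dots,c_N)\in\mathbb C^N$ put
\[
\varphi_j(z)=a\Gamma_jz^d-\varepsilon\Gamma_j^2\,\bar z|z|^{d-1}-c_j,\qquad
\varphi_C=\sum_{j\in C}\varphi_j,\qquad
G^c_s=\sum_j\varphi_j(z_j)z_j^s,
\]
where $0\le s<N$. By the Vandermonde determinant, $G^c=0$ if and only if $\varphi_C(\zeta)=0$ for each value $\zeta$ taken by the $z_j$, where $C=\{j:z_j=\zeta\}$.

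When $c=0$, each $\varphi_C$ vanishes only at the origin, and hence so does $G^0$. Now $G^0_s$ is positively homogeneous of degree $d+s$. Thus $\max_s|G_s^0|/\rho^{d+s}$ is bounded below by a positive constant, where $\rho=\max_j|z_j|$. Both $F^\varepsilon_s$ and $G^c_s$ differ from $G^0_s$ by $O(\rho^{d+s-1})$ as $\rho\to\infty$. The linear homotopy between $F^\varepsilon$ and $G^c$ therefore has no zeros on large spheres, and $\mathcal N$ is the degree of $G^c$ for every $c$.

\emph{Step 2: the zeros of $G^c$.} Choose $c$ so that
\begin{enumerate}
\item[(i)] each $\varphi_C$ has finitely many zeros;
\item[(ii)] $\varphi_C$ and $\varphi_{C'}$ have no common zero if $C\ne C'$.
\end{enumerate}
Almost every $c$ will do. Property (i) follows from Sard's theorem, since $\varphi_C$ is proper and is smooth away from the origin. For (ii), the linear map $c\mapsto(\sum_Cc_j,\sum_{C'}c_j)$ is onto $\mathbb C^2$, while a common zero confines its value to a set of real dimension at most two.

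A zero of $G^c$ is then specified, uniquely, by a set partition $\mathcal C$ and a zero $\zeta_C$ of $\varphi_C$ for each $C\in\mathcal C$. The local degrees of $\varphi_C$ at its zeros add up to its winding number on a large circle. This is $d$ if $\Gamma_C\ne0$ and $-1$ if $\Gamma_C=0$, so it equals $d_C$. Thus \eqref{eq:main} will follow once we show that the local degree of $G^c$ at the specified zero is
\begin{equation}\label{eq:local}
\prod_{C\in\mathcal C}(|C|-1)!\,\deg(\varphi_C,\zeta_C).
\end{equation}

\emph{Step 3: the local degrees.} The components of $G^c$ are the values of the functional $h\mapsto\sum_j\varphi_j(z_j)h(z_j)$ on the monomial basis of the polynomials of degree less than $N$. We may instead use any basis which depends continuously on $(z_1,\dots,z_N)$ near the zero. This does not change the local degree, because $GL_N(\mathbb C)$ is connected.

Near the zero, the polynomials $\Pi_C(z)=\prod_{j\in C}(z-z_j)$, $C\in\mathcal C$, are pairwise coprime. Pick an index $j(C)$ in each block. The Chinese remainder theorem gives a basis $h_{C,s}$, $0\le s<|C|$, in which $h_{C,s}$ is congruent to $(z-z_{j(C)})^s$ modulo $\Pi_C$ and to $0$ modulo the other $\Pi_{C'}$. In this basis $G^c$ is a product of maps, one for each block.

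Consider one block, say $C=\{1,\dots,\ell\}$ with $j(C)=1$, and use the coordinates $z_1$ and $y_j=z_j-z_1$, so that $y_1=0$. Put $\gamma_j=\varphi_j(\zeta_C)$. The map belonging to this block is the case $\tau=1$ of the family with components
\[
\sum_{j=1}^{\ell}\varphi_j(z_1+\tau y_j),\qquad
\sum_{j=2}^{\ell}\big\{\tau\varphi_j(z_1+y_j)+(1-\tau)\gamma_j\big\}\,y_j^s\quad(1\le s<\ell),
\]
where $0\le\tau\le1$. By (ii), no nonempty subset of $\gamma_2,\dots,\gamma_\ell$ has sum zero. The same is true of the coefficients in braces, in a neighbourhood of the zero which does not depend on $\tau$.

If the last $\ell-1$ components vanish in this neighbourhood, then collecting equal nonzero $y_j$ and using the Vandermonde determinant shows that $y=0$. The first component then forces $z_1=\zeta_C$. So the local degree does not depend on $\tau$. At $\tau=0$ the map is the product of $\varphi_C$ and a system of homogeneous forms, of degrees $1,2,\dots,\ell-1$, whose only common zero is the origin. By B\'ezout's theorem that system has degree $(\ell-1)!$. This proves \eqref{eq:local}.
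\end{proof}

\begin{corollary}\label{cor:finite}
Let the circulations be real and nonzero.
\begin{enumerate}
\item[(i)] The equations \eqref{eq:equil} have at most $\mathcal N\le d(d+1)\cdots(d+N-1)$ solutions. They have exactly $\mathcal N$, with multiplicity, if $\Gamma_C^2\ne T_C$ whenever $|C|\ge2$.
\item[(ii)] With no background flow, $N\ge2$ vortices have at most $\frac12\mathcal N\le\frac12N!$ collinear relative equilibria of nonzero angular velocity, up to similarity. Here $\mathcal N$ is evaluated at $d=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from the remarks before Theorem~\ref{thm:main} and the identity $\sum_\sigma d^{\,c(\sigma)}=d(d+1)\cdots(d+N-1)$. In (ii) the centre of rotation lies on the line of the vortices. In a real coordinate centred there, the equations are $\omega x_j=\sum_{k\ne j}\Gamma_k/(x_j-x_k)$ with $\omega\ne0$. Then $z_j=\pm\sqrt\omega\,x_j$ gives two solutions of \eqref{eq:equil} with $v(z)=z$, and either of them determines the similarity class.
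\end{proof}

The terms of \eqref{eq:main} have both signs, but they cancel completely in only one case.

\begin{theorem}\label{thm:exist}
For nonzero real circulations $\mathcal N>0$, unless $d=1$, $N=2$ and $\Gamma_1+\Gamma_2=0$.
\end{theorem}

\begin{proof}
We use the factorization of walks familiar from fluctuation theory \cite{Spitzer}. Let $x_1,\dots,x_N$ be commuting symbols with $x_j^2=0$, and put $x_C=\prod_{j\in C}x_j$. A \emph{word} is a sequence of distinct indices, possibly empty, and its \emph{sum} is the sum of their circulations. A class of words is enumerated by adding the corresponding monomials. All words together are enumerated by
\begin{equation}\label{eq:words}
\Big(1-\sum_jx_j\Big)^{-1}=\exp\sum_C(|C|-1)!\,x_C.
\end{equation}

Let $A_+$ enumerate the words whose nonempty prefixes all have positive sum, and $A_-$ those whose nonempty suffixes all have negative sum. Let $I$ enumerate the nonempty words of sum zero whose proper nonempty prefixes have positive sum. Cutting a word at every minimum of its partial sums shows that \eqref{eq:words} equals $A_-(1-I)^{-1}A_+$. The logarithms of these three factors involve only sets with $\Gamma_C<0$, $\Gamma_C=0$ and $\Gamma_C>0$ respectively. Hence, by \eqref{eq:main}, $\mathcal N$ is the coefficient of $x_1\cdots x_N$ in
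\[
(A_-A_+)^{d-1}\,(A_-A_+-A_-A_+I).
\]

We inject the triples $(\alpha,\beta,\iota)$ enumerated by $A_-A_+I$ into the pairs enumerated by $A_-A_+$. If $\beta$ is nonempty, take $(\alpha,\beta\iota)$; then $\iota$ is recovered as the shortest nonempty suffix of $\beta\iota$ with sum zero. If $\beta$ is empty, write $\iota=j\iota'$ with $j$ a single index, and take $(\alpha\iota',j)$; then $\iota'$ is recovered as the longest suffix of $\alpha\iota'$ with sum $-\Gamma_j$. The length of the second word distinguishes the two cases. So $A_-A_+-A_-A_+I$ has nonnegative coefficients and constant term $1$.

Now take a pair consisting of a word in all the negative vortices and a word in all the positive ones. Its existence shows that $\mathcal N>0$ when $d\ge2$. If there are at least two positive vortices, this pair is not in the image of the injection, so $\mathcal N>0$ when $d=1$ also. Since \eqref{eq:main} is unchanged by reversing all the signs, the same holds if there are at least two negative vortices. In the remaining cases with $d=1$, either $N=1$ and $\mathcal N=1$, or $N=2$ and $\mathcal N=1+d_{\{1,2\}}$.
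\end{proof}

\subsection{Vortices of two strengths in a quadrupole flow}\label{ssec:two}

Let $v(z)=z$. Suppose that the $m$ roots of $P$ carry circulation $1$ and the $n$ roots of $Q$ carry circulation $-\Lambda$. Then
\[
\sum_j\frac{\Gamma_jz_j}{z-z_j}=z\Big(\frac{P'}P-\Lambda\frac{Q'}Q\Big)-(m-\Lambda n),
\]
\[
2\sum_{j<k}\frac{\Gamma_j\Gamma_k}{(z-z_j)(z-z_k)}=\frac{P''}P-2\Lambda\frac{P'Q'}{PQ}+\Lambda^2\frac{Q''}Q,
\]
so the equation $-2PQR=0$ is
\begin{equation}\label{eq:lam}
P''Q-2\Lambda P'Q'+\Lambda^2PQ''-2z(P'Q-\Lambda PQ')+2(m-\Lambda n)PQ=0.
\end{equation}
In \cite[\S4]{Clarkson} the last two terms have arbitrary coefficients. The first of these, if nonzero, can be normalized by rescaling $z$, and the second is then fixed by the leading term. Multiplicities below refer to the equations for the coefficients of $P$ and $Q$.

\begin{theorem}\label{thm:two}
For every complex $\Lambda\ne0$ and all $m,n\ge0$, equation \eqref{eq:lam} has finitely many monic solutions of degrees $m,n$. Let $\mathcal N_{m,n}$ be their number, counted with multiplicity.
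\begin{enumerate}
\item[(i)] If $\Lambda$ is not a positive rational number, then $\mathcal N_{m,n}=\binom{m+n}{n}$.
\item[(ii)] If $\Lambda=\alpha/\beta$, with $\alpha,\beta$ coprime positive integers, then
\[
\sum_{m,n\ge0}\mathcal N_{m,n}x^my^n=\frac1{1-x-y}\exp\Big\{-\sum_{k\ge1}\frac{2}{k(\alpha+\beta)}\binom{k(\alpha+\beta)}{k\alpha}x^{k\alpha}y^{k\beta}\Big\}.
\]
\item[(iii)] If $\Lambda=1$, which is the case of \eqref{eq:bil}, then
\[
\mathcal N_{m,n}=\binom{m+n-2}{\min(m,n)}.
\]
\end{enumerate}
A solution exists in every case except $\Lambda=m=n=1$.
\end{theorem}

\begin{proof}
Assumption \eqref{eq:hyp} holds, since $\Gamma_C=0$ forces $\Lambda$ to be real. The ring $\mathbb C[z_1,\dots,z_N]$ is free of rank $m!\,n!$ over the ring generated by the coefficients of $P$ and $Q$. The coefficients of \eqref{eq:lam} generate the ideal $(F_0,\dots,F_{N-1})$ in the larger ring. Hence $\mathcal N_{m,n}=\mathcal N/(m!\,n!)$. The exponential formula applied to \eqref{eq:main} gives
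\[
\sum_{m,n\ge0}\mathcal N_{m,n}x^my^n=\exp\sum_{i+j\ge1}d_{i,j}\frac{(i+j-1)!}{i!\,j!}x^iy^j,
\]
where $d_{i,j}=-1$ if $i=\Lambda j$ and $d_{i,j}=1$ otherwise. If every $d_{i,j}$ is $1$, the right-hand side is $1/(1-x-y)$. This proves (i) and (ii).

For (iii), let $B(t)=(1-\sqrt{1-4t})/(2t)$. We use the standard expansions \cite[\S5.4]{GKP}
\[
\ln B(t)=\sum_{k\ge1}\frac1{2k}\binom{2k}kt^k,\qquad
\frac{B(t)^s}{\sqrt{1-4t}}=\sum_{n\ge0}\binom{2n+s}nt^n\quad(s\in\mathbb Z).
\]
The exponential factor in (ii) is $B(xy)^{-2}$. Selecting the terms with $m-n=s\ge0$ gives
\[
\sum_{n\ge0}\mathcal N_{n+s,n}t^n=\frac{B(t)^{s-2}}{\sqrt{1-4t}}.
\]
This is (iii) for $m\ge n$, and the other case follows by symmetry. The last assertion follows from (i) and Theorem~\ref{thm:exist}.
\end{proof}

By \eqref{eq:tri}, the solutions of \eqref{eq:bil} correspond to equilibria with nonzero integer circulations $\gamma_j$, where $\sum\gamma_j=m-n$ and $\sum\gamma_j^2=m+n$. This interpretation of multiple roots is known \cite{Lout,DK}, and it accounts for the sporadic solutions of \cite{Clarkson}.

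For example, $\mathcal N_{4,3}=10$. There are two Wronskian solutions, and two solutions with $Q=(z\pm\sqrt3)^3$; up to reflection, these are the solutions of this degree given in \cite{Clarkson}. Comparing coefficients in \eqref{eq:bil} yields six more, with circulations $2,1,-1,-1$. They are
\[
P=t^3(t+\zeta+\eta),\qquad Q=t\big(t^2+\eta t-\zeta\eta-\tfrac32\big),\qquad t=z-\zeta,\qquad \eta=\frac{6\zeta}{5-6\zeta^2},
\]
where $s=6\zeta^2$ is a root of $s^3-20s^2+153s-450$. The theorem shows that this list is complete.

\subsection{Distinct vortices of the same strength}\label{ssec:same}

Let $E_{m,n}$ be the number of monic solutions of \eqref{eq:bil} for which $PQ$ has no repeated root, counted without multiplicity. Thus $E_{m,n}$ is the number of equilibria of $m$ positive and $n$ negative vortices of unit strength. Replacing $P(z),Q(z)$ by multiples of $Q(\mathrm iz),P(\mathrm iz)$ shows that $E_{m,n}=E_{n,m}$.

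Equation \eqref{eq:bil} is equivalent to the Schr\"odinger equation
\begin{equation}\label{eq:sch}
-\psi''+u\psi=(2m-2n+1)\psi,\qquad u=z^2-2(\ln Q)'',\qquad \psi=\frac PQ\,\mathrm e^{-z^2/2}.
\end{equation}
We use the following theorem of Oblomkov \cite{Oblomkov}. Suppose that $u-z^2$ is rational and vanishes at infinity, and that all solutions of $-\psi''+u\psi=\mathcal E\psi$ are meromorphic for every $\mathcal E$. Then $u=z^2-2(\ln W_\lambda)''$ for some partition $\lambda$. The next result is a short consequence of this theorem and of Veselov's link between Stieltjes relations and trivial monodromy \cite{Veselov}.

\begin{theorem}\label{thm:class}
If $P,Q$ is a monic solution of \eqref{eq:bil} and $PQ$ has no repeated root, then $Q=W_\lambda$ and $P=W_{\lambda[m-n]}$ for a partition $\lambda$ of $n$ with $m-n\notin M(\lambda)$.
\end{theorem}

\begin{proof}
Near a root $\zeta$ of $Q$ we have $u=2t^{-2}+u_0+u_1t+\cdots$, where $t=z-\zeta$, and the local exponents are $-1$ and $2$. For any $\mathcal E$, the recursion for a solution $t^{-1}+c_0+c_1t+\cdots$ gives $c_0=0$, and its only solvability condition is $u_1=0$. The function $\psi$ has a simple pole at $\zeta$, so this condition holds. By Oblomkov's theorem, $Q=W_\lambda$ for some $\lambda$.

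Put $k=m-n$, and suppose that $k\in M(\lambda)$. For large $\ell$, the polynomial $H_{k+\ell}$ occurs in the Wronskian $Q$. Let $\widetilde Q$ be the Wronskian with $H_{k+\ell}$ omitted, and put $\phi=(Q/\widetilde Q)\,\mathrm e^{-z^2/2}$. By Crum's theorem, $\phi$ is a multiple of the image of $H_{k+\ell}\mathrm e^{-z^2/2}$ under $\ell-1$ Darboux transformations at other eigenvalues. One more transformation shows that $1/\phi$ satisfies the same equation \eqref{eq:sch} as $\psi$. Their Wronskian is a constant $c$, so that $(\psi\phi)'=c\phi^2$. Moreover $c\ne0$, because $\psi\phi=(P/\widetilde Q)\,\mathrm e^{-z^2}$ is not constant.

It follows that $\int\phi^2\,\mathrm dz=0$ along a horizontal line lying above the roots of all the Wronskians involved. However, integration by parts shows that each Darboux transformation multiplies this integral by a nonzero difference of eigenvalues (compare \cite{HHV}), and $\int H_{k+\ell}^2\mathrm e^{-z^2}\mathrm dz\ne0$. This contradiction shows that $k\notin M(\lambda)$.

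By (c) of \S\ref{ssec:wr}, $W_{\lambda[k]}$ is now a monic solution of degree $m$ of the linear equation \eqref{eq:bil} for $P$. The leading term of that equation excludes nonzero solutions of lower degree, so $P=W_{\lambda[k]}$.
\end{proof}

The additional pairs of Wronskians in \cite[\S3.3]{Clarkson} are of the form (c), the adjoined polynomial being $H_0$. This is seen by changing $\ell$ in \eqref{eq:W}; see \cite{GGM} for equivalences of this kind.

\begin{corollary}\label{cor:upper}
If $mn$ is odd then $E_{m,n}=0$. If $n$ is even and $k=\lfloor\frac12(m-n)\rfloor$, then
\begin{equation}\label{eq:upper}
E_{m,n}\le\sum_{j\ge0}(-1)^j\,\mathsf p_2\big(\tfrac12n-jk-\tfrac12j(j+1)\big),
\end{equation}
where $\mathsf p_2(s)$ is the number of ordered pairs of partitions of total size $s$.
\end{corollary}

\begin{proof}
If $mn$ is odd, then $P(0)=Q(0)=0$ by (b). If $n$ is even, then $Q$ is even and has simple roots, so $Q(0)\ne0$. Hence $\lambda=\langle\mu^0,\mu^1\rangle$ with $|\mu^0|+|\mu^1|=\frac12n$. The condition $m-n\notin M(\lambda)$ says that $k\notin M(\mu^i)$, where $i=m-n-2k$.

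Let $a_k(s)$ be the number of partitions of $s$ whose Maya set omits $k$. The map $\mu\mapsto\mu[k+1]$ shows that $\mathsf p(s)-a_k(s)=a_{k+1}(s-k-1)$. Therefore
\[
a_k(s)=\sum_{j\ge0}(-1)^j\,\mathsf p\big(s-jk-\tfrac12j(j+1)\big).
\]
Summing over the other partition gives \eqref{eq:upper}.
\end{proof}

For $m=n=2,4,6,8$ the bound is $1,3,6,12$. These are the numbers of solutions tabulated in \cite{Clarkson}, so there are no further equilibria in those cases. In general a lower bound requires control of multiple roots, which Theorem~\ref{thm:simple} supplies.

\begin{theorem}\label{thm:growth}
The number $E_N=\sum_{m+n=N}E_{m,n}$ of equilibria of $N$ vortices with circulations $\pm1$ in the quadrupole flow satisfies
\[
\ln E_N\sim\pi\sqrt{N/3}\qquad\text{as }N\to\infty.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:class} and symmetry, $E_N\le(N+1)\,\mathsf p(\lfloor N/2\rfloor)$. This gives the upper bound.

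For the lower bound, let $0<\varepsilon<\frac1{10}$, and apply Theorem~\ref{thm:simple} with $X=\frac12(N-N^{2/3})$. Put $m=N-n$. For large $N$ we have $m-n\ge N^{2/3}$ and $m<\frac32n$. Let $\lambda$ be any of the partitions given by that theorem. Since $m-n>\lambda_1$, we have $m-n\notin M(\lambda)$. Thus $P=W_{\lambda[m-n]}$ and $Q=W_\lambda$ solve \eqref{eq:bil}, and $Q$ has simple roots.

By \eqref{eq:tri}, a common root of $P$ and $Q$ would be a triple root of $P$. The cube of its minimal polynomial over $\mathbb Q$ would then divide $P$, giving $m\ge\frac32n$. So there is no common root, and by \eqref{eq:tri} again the roots of $P$ are simple.

It remains to check that different $\lambda$ give different $Q$. By (c) and the second and third paragraphs of the proof of Theorem~\ref{thm:class}, an integer $k$ lies outside $M(\lambda)$ exactly when \eqref{eq:bil}, with $Q=W_\lambda$, has a solution $P$ of degree $n+k$. So $Q$ determines $\lambda$. Hence $\ln E_N\ge(\pi\sqrt{2/3}-\varepsilon)\sqrt{(1-\varepsilon)X}$, and the result follows since $\varepsilon$ is arbitrary.
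\end{proof}

\section{Discussion}\label{sec:disc}

With no background flow, or a uniform one, vortices of mixed signs have continuous families of equilibria, described by the Adler--Moser polynomials \cite{Aref,LY}. Theorem~\ref{thm:main} shows that no such family exists in a nonconstant polynomial flow, whatever the real circulations. The reason is contained in \eqref{eq:cluster}: a cluster can escape to infinity only if both its circulations and their squares have sum zero. Sets of total circulation zero, which the earlier finiteness theorem excludes, lower the number of solutions by the amount recorded in \eqref{eq:count}.

Two problems are left open. First, Theorems~\ref{thm:main} and \ref{thm:two} count with multiplicity, and multiplicities greater than one do occur. For instance, $P=z^3$, $Q=z$ is the only solution of \eqref{eq:bil} with $(m,n)=(3,1)$, whereas $\mathcal N_{3,1}=2$. We have not determined the number of distinct solutions in general.

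Second, we have not proved Veselov's conjecture, which would give equality in \eqref{eq:upper}. Theorem~\ref{thm:simple} verifies it for $\mathsf p(n)^{1-o(1)}$ partitions of $n$, along a sequence of $n$ whose consecutive ratios tend to one. This determines the growth of $\ln E_N$, but an exact formula for $E_{m,n}$ requires more information about the multiple roots of these Wronskians.

\end{document}
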